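\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Looijenga's Conjecture for All Finite Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looijenga's conjecture, proved by Gross--Hacking--Keel and by Engel, states that a cusp singularity is smoothable exactly when its dual cycle is anticanonical on a rational surface. We prove an equivariant version for every finite group of holomorphic and antiholomorphic automorphisms. An action on a cusp determines a dual action on the dual cusp, and the cusp has a fiberwise equivariant smoothing if and only if the dual action extends to an anticanonical pair. In particular, this decides which real cusps have real smoothings. We also give a necessary and sufficient condition when the group acts arbitrarily on the base of the smoothing.
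\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a {\it cusp singularity}: the germ of a normal surface singularity which is resolved by a cycle $D'$ of rational curves. There is a second cusp, the {\it dual} of $X$, whose link is that of $X$ with the opposite orientation. Let $D$ be the cycle resolving it. Looijenga \cite{Loo81} compactified the Milnor fiber of any smoothing of $X$ to an {\it anticanonical pair} $(Y,D)$, meaning that $Y$ is a smooth rational surface and $D\in|-K_Y|$. He conjectured that $X$ is smoothable whenever such a pair exists. This was proved by Gross, Hacking, and Keel \cite{GHK15a}, and then by Engel \cite{Eng18} using the criterion of Friedman and Miranda \cite{FM83}. Engel and Friedman \cite{EF21} showed that every deformation type of $(Y,D)$ comes from a smoothing.

Suppose now that a finite group $G$ acts on $X$, and ask for a smoothing to which the action extends. Two cases have been studied. For an antisymplectic involution acting freely off the singular point, Simonetti \cite{Sim22} gave a sufficient condition, and Park and Shin \cite{PS26} recently proved that it is necessary when the action on the base is trivial. Jiang \cite{Jia23} adapts the method of \cite{Eng18} to groups which act holomorphically on the associated Inoue surface, so that $X/G$ is again a cusp.

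In this paper, we answer the question for all finite groups. The action may have fixed curves, may mix symplectic and antisymplectic elements, and may contain antiholomorphic elements. We attach to it a {\it dual action} of $G$ on the dual cusp. Our main result, Theorem \ref{main}, is that {\it $X$ has a fiberwise $G$-equivariant smoothing if and only if the dual action extends from a neighborhood of $D$ to an anticanonical pair $(Y,D)$.} For the trivial group this is Looijenga's conjecture. For an antiholomorphic involution it is a criterion for smoothability over $\R$. Theorem \ref{base} removes the remaining hypothesis, by allowing any action of $G$ on the base.

In Section 2, we describe the finite symmetry groups of a cusp, recall the Torelli theorem for anticanonical pairs, and state the two theorems. Both are proved by way of a lattice-theoretic object, which we call a {\it period datum}.

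In Section 3, we show that an equivariant smoothing gives a smooth action on an anticanonical pair, that a smooth action gives a period datum, and that a period datum gives an action by holomorphic and antiholomorphic maps.

In Sections 4 and 5, we construct an equivariant smoothing from a period datum:

\begin{enumerate}
\item We complete the algebra of theta functions of \cite{GHK15a} along a filtration, obtaining a formal deformation of $X$ on which $G$ acts.
\item Using a second filtration, we degenerate its total space to a cone. This shows that the generic fiber has at worst rational double points.
\item We remove the rational double points equivariantly by deforming in the direction of their Hessians, and apply Artin approximation.
\end{enumerate}

\noindent We conclude with two applications. A symmetry of finite order of a smoothing rotates the cycle $D'$ with order at most $6$, and this bound is sharp. Also, there is a real cusp which is smoothable over $\C$ but not over $\R$.

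The idea of using the symmetries of the mirror family is due to Simonetti \cite{Sim22}. The idea of gluing an action on the Milnor fiber to an antiholomorphic action near $D$, and then applying the Torelli theorem, appears for free involutions in \cite[\S3]{PS26}. For a general group there are two further difficulties. First, one must find an invariant period point, which we do by defining periods topologically and averaging. Second, invariance can force the parameters of the mirror family to be very special, so the generic smoothness proved in \cite{GHK15a} does not apply. This is the purpose of steps (2) and (3). We use only the formal part of \cite{GHK15a}, and not its convergence arguments.

\section{Background}

A map is {\it dianalytic} if it is holomorphic or antiholomorphic. Throughout, $G$ is a finite group. Actions of $G$ are dianalytic unless they are called smooth, and need not be faithful. On holomorphic functions, $g$ acts by sending $f$ to $f\circ g^{-1}$ or to its complex conjugate. We write $\e(x)=\exp(2\pi i x)$.

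\begin{definition}
Let $G$ act on $X$. A {\it $G$-disc} is the germ $\Delta=(\C,0)$ with an action of the form
$$g(t)=\chi(g)\,t\quad\textrm{or}\quad g(t)=\chi(g)\,\overline{t},$$
according as $g$ is holomorphic or antiholomorphic on $X$, where the $\chi(g)$ are roots of unity. An {\it equivariant smoothing} over $\Delta$ is a smoothing $\mathcal{X}\to\Delta$ of $X$ with an action of $G$ extending the action on $X$ and covering the action on $\Delta$. It is {\it fiberwise} if $\chi=1$. In this case $G$ acts on the fiber $\mathcal X_t$ for all real $t$.
\end{definition}

Every action of a finite group on the base of a one-parameter smoothing has this form in a suitable coordinate.

We recall the standard model of a pair of dual cusps \cite{Hir73}, \cite[III.2]{Loo81}. Let $L\subset\R^2$ be a lattice of covolume one, preserved by a diagonal matrix $\sigma\neq 1$ with positive entries. Write $v\wedge z=v_1z_2-v_2z_1$. The group $\Gamma=L\rtimes\langle\sigma\rangle$ acts on $\C^2$, with coordinate $z=x+iy$. Set
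$$C_\pm=\{y_1>0,\ \pm y_2>0\},\qquad X_\pm=(\R^2+iC_\pm)/\Gamma\,\cup\,\{\infty\}.$$
The germs of $X_+$ and $X_-$ at $\infty$ are dual cusps, and we may take $X=X_+$. A cusp is determined up to isomorphism by the self-intersections of its cycle.

Let $\cG$ be the quotient by $\Gamma$ of the group of affine maps $x\mapsto Ax+\xi$ such that $A\in GL(L)$ preserves the quadratic form $x_1x_2$ and $\xi\in(\sigma-1)^{-1}L$. It is a finite group. For $g=(A,\xi)$, define signs $\epsilon_\pm=\epsilon_\pm(g)$ by $AC_\pm=\epsilon_\pm C_\pm$, so that $\det A=\epsilon_+\epsilon_-$. Then $\cG$ acts on both cusps, by
$$x+iy\ \mapsto\ Ax+\xi+i\epsilon_\pm Ay\qquad\textrm{on }X_\pm.$$
There are four kinds of elements:

\begin{center}
\begin{tabular}{l|l|l|l}
$A$ & on $X_+$ & on $X_-$ & on the cycles\\ \hline
diagonal, positive & holomorphic & holomorphic & rotation\\
diagonal, negative & antiholomorphic & antiholomorphic & rotation\\
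antidiagonal, positive & holomorphic & antiholomorphic & reflection\\
antidiagonal, negative & antiholomorphic & holomorphic & reflection
\end{tabular}
\end{center}

Let $W$ be obtained from the minimal resolution of $X_-$ by blowing up all the nodes of the cycle some number of times, so that the exceptional cycle $D=D_1+\dots+D_n$ has $n\geq 3$. Any such choice will do. Put $d_i=-D_i^2$. The surface $W$ is described by a fan supported on $C_-$, with primitive generators $v_i\in L$ for $i\in \Z$. After possibly inverting $\sigma$,
$$v_i\wedge v_{i+1}=1,\qquad v_{i-1}+v_{i+1}=d_iv_i,\qquad v_{i+n}=\sigma v_i.$$
Let $u_i=\e(v_i\wedge z)$. Then $(u_i,u_{i+1}^{-1})$ are coordinates at $D_i\cap D_{i+1}$, and $u_i$ restricts to a coordinate on $D_i$. For a smooth point $p$ of $D$ lying on $D_i$, we write $u(p)=u_i(p)$ and $\hat u(p)=-u(p)/|u(p)|$.

For $v\in L$, put $gv=\epsilon_-Av$ and
$$c_g(v)=\e(gv\wedge\xi).$$
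This is a $\sigma$-invariant character of $L$. The map $v\mapsto gv$ preserves the fan, and we write $g(D_i)=D_{gi}$. Substituting in the definitions gives
\begin{equation}\label{onD}
\hat u(gp)=c_g(v_i)\,\hat u(p)^{\epsilon_+},\qquad |u(gp)|=|u(p)|^{\det A}\qquad (p\in D_i).
\end{equation}
The same character governs the functions on $X$. Let $B(\Z)$ be the set of $\sigma$-orbits in $(L\cap C_-)\cup\{0\}$. The completed local ring $\widehat\cO_X$ consists of all formal linear combinations of the Fourier series $\theta_q=\sum_{v\in q}\e(v\wedge z)$ with $q\in B(\Z)$, and
\begin{equation}\label{onX}
g\cdot\theta_q=c_g(q)^{-1}\,\theta_{gq}.
\end{equation}

A line bundle $\cO_D(\sum n_p\,p)$ is determined by its multidegree and by the number $\prod(-u(p))^{n_p}$, which we call its {\it period}. The bundles $\cO_W(D_i)|_D$ have period $1$. Indeed, $\cO_W(-D_i)|_D$ has a rational section equal to
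$$\frac{u_{i-1}}{1+u_{i-1}},\qquad (1+u_i)^{d_i}\,u_{i+1}^{-1},\qquad \frac{1}{1+u_{i+1}}$$
on $D_{i-1}$, $D_i$, $D_{i+1}$ and to $1$ elsewhere, and its zeros and poles lie at $u=-1$.

We next check that $\cG$ accounts for all finite group actions; compare \cite{Pin84, Sim22} in the holomorphic case. We need an equivariant form of Artin approximation, cf.\ \cite{BM79}.

\begin{lemma}\label{artin}
Let $G$ act on a complex analytic germ with local ring $(\cO,\mathfrak m)$. Consider finitely many analytic equations over $\cO$ in unknowns $y_k$ and their translates $gy_k$. Any solution in $\widehat\cO$ is congruent, modulo any given power of $\mathfrak m$, to a solution in $\cO$.
\end{lemma}

\begin{proof}
Choose invariant functions generating an $\mathfrak m$-primary ideal. They make $\cO$ a finite module over a ring of real convergent power series, and $G$ acts linearly over this ring. Expanding the unknowns in a finite presentation of the module gives a system of real analytic equations, to which \cite{Art68} applies.
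\end{proof}

\begin{proposition}\label{rigid}
{\rm (a)} A dianalytic automorphism $h$ of the curve $D$ which carries $\cO_W(D_i)|_D$ to $\cO_W(h(D_i))|_D$ for all $i$ is induced by a unique element of $\cG$.

{\rm (b)} Two actions of $G$ on the germ of $W$ along $D$ which agree on $D$ are holomorphically conjugate.
\end{proposition}

\begin{proof}
(a) The permutation of the components preserves the $d_i$, so it is induced by a linear map $v_i\mapsto v_{\pm i+k}$. This map preserves $L$ and $C_-$, and hence $x_1x_2$. Composing with the element $(A,0)$, where $A$ is this map or its negative, we may assume that $u_i\circ h=c_iu_i$ for constants $c_i$. The hypothesis then says that $c_{i-1}c_{i+1}=c_i^{d_i}$. So $v_i\mapsto c_i$ is a $\sigma$-invariant character of $L$, and it equals $\e(\,\cdot\wedge\xi)$ for a unique $\xi\in(\sigma-1)^{-1}L/L$. Likewise, an element acting trivially on $D$ has $A\in\langle\sigma\rangle$ and $\xi\in L$.

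(b) Let $\cO$ be the local ring of $X_-$ and let $I_j$ be the ideal of functions vanishing to order at least $j$ along every $D_i$. These ideals define the $\mathfrak m$-adic topology. An automorphism which is the identity on $D$ acts on the conormal bundle of $D_i$ by a constant, and evaluation at a node shows that the constant is $1$. Thus it acts trivially on every $I_j/I_{j+1}$.

For $k\geq 1$, let $\mathcal U_k$ be the group of $\C$-algebra automorphisms $h$ of $\widehat\cO$ with $(h-1)\widehat I_j\subset \widehat I_{j+k}$ for all $j$. Taking logarithms shows that $\mathcal U_k/\mathcal U_{k+1}$ is a vector space. Call the two actions $\rho_1,\rho_2$. If $\rho_2(g)\rho_1(g)^{-1}\in\mathcal U_k$ for all $g$, as is the case for $k=1$, then these elements give a cocycle with values in $\mathcal U_k/\mathcal U_{k+1}$. It is a coboundary, so conjugating $\rho_1$ by an element of $\mathcal U_k$ replaces $k$ by $k+1$. In the limit, we obtain a formal conjugation $h$.

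Choose generators of $\mathfrak m$ spanning a $\rho_1$-stable subspace. Their images under $h$ satisfy the equations of $X_-$, and transform under $\rho_2$ as the generators do under $\rho_1$. By Lemma \ref{artin}, there are convergent functions with the same properties which agree with these images modulo $\mathfrak m^2$. They define the desired conjugation.
\end{proof}

The roles of $X_+$ and $X_-$ are symmetric. So any action of $G$ on $X$ is conjugate to the action given by a homomorphism $G\to\cG$, which is read off from the exceptional cycle. {\it We fix such a homomorphism from now on.} The resulting action of $G$ on $W$ is the {\it dual action}.

We now turn to anticanonical pairs. We write $(Y,D)$ for a pair whose boundary components $D_i$ have the same self-intersections as in $W$. A pair is {\it generic} if it has no $(-2)$-curve disjoint from $D$. Identifying Picard groups by parallel transport, the ample cone of a generic deformation gives a well-defined {\it generic ample cone} in $\Pic Y\otimes\R$. A {\it marking} is an isomorphism of the boundary with $D\subset W$ respecting the indices. It defines a {\it period point} $\phi_Y:\Pic Y\to\C^*$, which sends a line bundle to the period of its restriction to $D$. The following is the marked Torelli theorem of \cite[Theorem 1.8, Propositions 2.6 and 2.9]{GHK15b}; see also \cite{Fri15}.

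\begin{theorem}\label{torelli}
{\rm (a)} Every homomorphism $\Pic Y\to\C^*$ is the period point of a marked deformation of $(Y,D)$.

{\rm (b)} Let $\mu:\Pic Y_1\to\Pic Y_2$ be an isometry between marked pairs which respects the classes $D_i$, the generic ample cones, and the period points. Let $\mathcal W$ be the group generated by the reflections in the $(-2)$-curves of $Y_2$ disjoint from $D$. There is a unique isomorphism of marked pairs $Y_1\to Y_2$ whose action on Picard groups lies in $\mathcal W\mu$.
\end{theorem}

Put $\Pi=\Pic Y/\langle D_1,\dots,D_n\rangle$, so that $\Hom(\Pi,\Z)$ is the orthogonal complement $D^\perp$ of the $D_i$. The formula
$$c_g(\beta)=\prod_{i=1}^n c_g(v_i)^{\beta\cdot D_i}$$
defines a character of $\Pi$. Blowing up a node of $D$ changes neither $\Pi$ nor this character.

\begin{definition}
Let $\Delta$ be a $G$-disc. A {\it period datum} for $(G,\Delta)$ on $(Y,D)$ consists of an action of $G$ on $\Pic Y$ by isometries which preserve the generic ample cone and satisfy $gD_i=D_{gi}$, an invariant class $\lambda\in D^\perp$, and a character $\phi:\Pi\to U(1)$ such that
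\begin{equation}\label{datum}
\phi(g\beta)\,\chi(g)^{\lambda\cdot\beta}=c_g(\beta)\,\phi(\beta)^{\epsilon_+(g)}\qquad\textrm{for all }g\in G,\ \beta\in\Pi.
\end{equation}
When $\chi=1$ the class $\lambda$ plays no role, and may be taken to be zero.
\end{definition}

A smooth action of $G$ on $Y$ is {\it standard near $D$} if some neighborhood of $D$ is equivariantly diffeomorphic to a neighborhood of $D$ in $W$, by a map which preserves the orientation and carries each oriented curve $D_i$ to $D_i$. We can now state our results.

\begin{theorem}[Equivariant Looijenga Conjecture]\label{main}
Let a finite group $G$ act on a cusp singularity $X$ by holomorphic and antiholomorphic maps. The following are equivalent:
\begin{enumerate}
\item[i.] $X$ has a fiberwise $G$-equivariant smoothing.
\item[ii.] $G$ acts dianalytically on some anticanonical pair $(Y,D)$, and the germ of $Y$ along $D$ is equivariantly biholomorphic to that of $W$ with the dual action.
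\item[iii.] Some anticanonical pair $(Y,D)$ has a smooth action of $G$ which is standard near $D$.
\item[iv.] Some anticanonical pair $(Y,D)$ has a period datum with $\chi=1$.
\end{enumerate}
\end{theorem}

For a general $G$-disc $\Delta$, let $\Delta_k\to\Delta$ be the map $t\mapsto t^k$. Let $G_k$ be the group of pairs consisting of an element of $G$ and a lift of its action to $\Delta_k$. It is an extension of $G$ by $\mu_k$, and it acts on $X$ through $G$.

\begin{theorem}\label{base}
Let $\Delta$ be any $G$-disc. Then $X$ has a $G$-equivariant smoothing over $\Delta$ if and only if, for some $k\geq 1$, some anticanonical pair $(Y,D)$ has a period datum for $(G_k,\Delta_k)$.
\end{theorem}

\section{Equivariant Smoothings and Anticanonical Pairs}

The surface $\{y_1>0\}/\Gamma$ has two ends, on which $y_1y_2\to\pm\infty$. Compactifying them by the cusp $X$ and by the cycle $D\subset W$ gives a partially contracted Inoue surface $\overline V$. By \cite[III.2]{Loo81}, every smoothing $\mathcal X\to\Delta$ of $X$ extends to a deformation $\mathcal Y\to\Delta$ of $\overline V$ which is a product near $D$, and whose other fibers are anticanonical pairs $(Y_t,D)$. Reflections do not act dianalytically on $\overline V$, but they do act smoothly away from the cusp.

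\begin{proposition}\label{glue}
Let $\mathcal X\to\Delta$ be an equivariant smoothing and let $S^1\subset\Delta$ be a small circle about the origin. Then $G$ acts smoothly on $\mathcal Y|_{S^1}$, covering its action on $S^1$. Near $D\times S^1$, the action is the diagonal action on $W\times S^1$.
\end{proposition}

\begin{proof}
Choose a smooth positive function $\nu$ on $\R$ with $\nu(s)=|s|$ for $|s|\geq1$. Put $s=y_1y_2$ and $h=\log y_1-\frac12\log\nu(s)$. Then $(x,h,s)$ are global coordinates on $\{y_1>0\}$. Let $a$ be the nonzero entry in the first row of $A$, and let $(A,\xi)$ act by
$$(x,h,s)\mapsto(Ax+\xi,\ (\det A)\,h+\log|a|,\ s).$$
This extends the action of $\Gamma$, and agrees with the action on $X_\pm$ where $\pm s\geq1$. So $G$ acts on $\overline V$, in the given way near the cusp and near $D$.

Embed $\mathcal X$ equivariantly in $\C^N\times\Delta$, with $G$ acting on $\C^N$ by linear and antilinear isometries, and let $\mathbb B\subset\C^N$ be an open Milnor ball. After shrinking $\Delta$, the complement in $\mathcal Y$ of $\mathcal X\cap(\mathbb B\times\Delta)$ is a bundle of compact manifolds with boundary. Choose a connection on it which is trivial near $D$, tangent to the boundary, and $G$-invariant near the boundary. Radial parallel transport identifies this bundle with $(\overline V-\mathbb B)\times\Delta$, equivariantly near the boundary. Hence the diagonal action on the product glues to the given action on $\mathcal X\cap(\mathbb B\times\Delta)$.
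\end{proof}

A smooth action does not preserve the holomorphic period point. We replace it with a period point built from the real form $\eta_0=dx_1\wedge dx_2$ on $W-D$. Note that
$$g^*\eta_0=(\det A)\,\eta_0,\qquad \eta_0=(2\pi)^{-2}\,d\arg u_{i-1}\wedge d\arg u_i.$$
Suppose that neighborhoods of $D$ in $Y$ and $W$ are smoothly identified as above. Since the $D_i$ are linearly independent, $H^3_c(Y-D;\R)=H_1(Y-D;\R)=0$. Therefore some closed $2$-form $\eta$ on $Y-D$ equals $\eta_0$ near $D$. Let $Z\to Y$ be a smooth map from a closed oriented surface, which avoids the nodes and meets $D$ transversely at points $p$ with signs $n_p$. The pullback of $\eta$ is integrable, and we set
$$\phi_\eta(Z)=\e\Big(-\int_Z\eta\Big)\prod_p\hat u(p)^{n_p}.$$

\begin{lemma}\label{top}
This formula defines a character $\phi_\eta:\Pi\to U(1)$. If a diffeomorphism $f:Y_1\to Y_2$ equals $g\in\cG$ near $D$ and $f^*\eta_2=(\det A)\,\eta_1$, then
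$$\phi_{\eta_2}(\epsilon_-f_*\beta)=c_g(\beta)\,\phi_{\eta_1}(\beta)^{\epsilon_+}.$$
\end{lemma}

\begin{proof}
If $Z$ is null-homologous, then it bounds a map from an oriented $3$-manifold. We may assume that this map avoids the nodes and is transverse to $D$. The inverse image of $D$ is a $1$-manifold $\gamma$ with $\partial\gamma=\sum n_p\,p$. Stokes' theorem on the complement of a shrinking tube around $\gamma$ gives $\int_Z\eta=\frac1{2\pi}\int_\gamma d\arg u$. Thus $\phi_\eta(Z)=1$, and $\phi_\eta$ is a character of $H_2(Y;\Z)=\Pic Y$.

The class $D_i$ is represented, for small $\delta>0$, by the sphere
$$u_{i+1}^{-1}=\delta\,(1+|u_i|^2)^{-d_i}\prod_{k=1}^{d_i}(k+\overline{u}_i).$$
Conjugating both coordinates preserves $\eta_0$ and reverses the orientation of this sphere, so the integral vanishes. The sphere meets $D_i$ only where $\hat u=1$, and meets each of $D_{i\pm1}$ once, at a point where $\hat u=-1$. Hence $\phi_\eta(D_i)=1$.

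Finally, $f$ preserves the orientation of the surfaces and multiplies that of $D$ by $\epsilon_-$. So $\epsilon_-f(Z)$ meets $D$ at the points $gp$ with the same signs $n_p$. The integral of $\eta_2$ over it is $\epsilon_-(\det A)\int_Z\eta_1=\epsilon_+\int_Z\eta_1$. Now apply (\ref{onD}).
\end{proof}

\begin{proposition}\label{necessary}
{\rm (a)} A smooth action on $(Y,D)$ which is standard near $D$ gives a period datum with $\chi=1$.

{\rm (b)} An equivariant smoothing over $\Delta$ gives a period datum for $(G_k,\Delta_k)$, for some $k$.
\end{proposition}

\begin{proof}
(a) Define $g\beta=\epsilon_-(g)\,g_*\beta$. This action sends $D_i$ to $D_{gi}$, so it fixes $K_Y$. To see that it preserves the generic ample cone, we may assume that $Y$ is generic. Let $H$ be ample and let $E$ be an exceptional curve. The class $g^{-1}E$ is represented by a smoothly embedded sphere of square $-1$, and $K_Y\cdot g^{-1}E=-1$. By a theorem of Li and Liu \cite{LL95}, \cite[Lemma 3.5]{LL01}, such a class is represented by a symplectic sphere for any K\"ahler form. Hence $gH\cdot E>0$. Also $gH\cdot D_i>0$, so $gH$ is positive on every curve of negative square. In particular, it is positive on a reducible fiber of a ruling. As $(gH)^2>0$, it lies in the positive cone, and so is ample.

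Now replace $\eta$ by the average of the forms $(\det A)\,g^*\eta$, which still equals $\eta_0$ near $D$. By Lemma \ref{top}, $\phi_\eta$ satisfies (\ref{datum}).

(b) After a base change, $\mathcal Y$ has a Type III semistable model \cite{FM83}, and then the monodromy on $H_2(Y_t;\Z)$ is trivial \cite[Theorem 0.5]{EF21}. Replace $(G,\Delta)$ by $(G_k,\Delta_k)$ so that this holds. Proposition \ref{glue} then gives an action $g\beta=\epsilon_-g_*\beta$ on $\Pic Y_t$, and it preserves the generic ample cone as in (a).

Rescale $t$ so that $S^1$ is the unit circle. Using a partition of unity and averaging, choose closed forms $\eta_t$ on $Y_t-D$, smooth in $t\in S^1$ and equal to $\eta_0$ near $D$, with $g^*\eta_{g(t)}=(\det A)\,\eta_t$. The characters $\phi_t=\phi_{\eta_t}$ satisfy
$$\phi_{g(t)}(g\beta)=c_g(\beta)\,\phi_t(\beta)^{\epsilon_+}.$$
There is a unique expression
$$\phi_t(\beta)=\phi(\beta)\,t^{\lambda\cdot\beta}\,\e(\psi_t(\beta))$$
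in which $\phi$ is a character, $\lambda\in D^\perp$, and $\psi:S^1\to\Hom(\Pi,\R)$ is continuous with mean zero. Substitute it in the previous identity, and use $g(t)=\chi(g)t^{\epsilon_+}$. By uniqueness, $\lambda\cdot g\beta=\lambda\cdot\beta$ and (\ref{datum}) holds.
\end{proof}

\begin{proposition}\label{realize}
If $(Y,D)$ has a period datum with $\chi=1$, then a deformation of $(Y,D)$ satisfies condition {\rm ii} of Theorem \ref{main}.
\end{proposition}

\begin{proof}
By Theorem \ref{torelli}(a), we may assume that $Y$ has a marking $\iota:D\to Y$ with $\phi_Y=\phi$. For $g\in G$, let $Y^g$ be $Y$ if $\epsilon_-(g)=1$ and its complex conjugate otherwise, with the marking $\iota\circ g^{-1}$. We identify the divisor classes of $Y^g$ and $Y$. Since $\phi$ is unitary, the restriction of any class $\beta$ to $D$ is represented by a divisor supported where $|u|=1$. So (\ref{onD}) and (\ref{datum}) give
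$$\phi_{Y^g}(\beta)=c_g(\beta)\,\phi(\beta)^{\epsilon_+}=\phi(g\beta).$$
By Theorem \ref{torelli}(b), there is a unique dianalytic automorphism $f_g$ of $Y$ with $f_g\circ\iota=\iota\circ g$ whose action on divisor classes lies in $\mathcal Wg$. As $f_g$ permutes the $(-2)$-curves, $g$ normalizes $\mathcal W$. Uniqueness now gives $f_gf_h=f_{gh}$.

The germs of $W$ and $Y$ along $D$ resolve the same cusp in the same way, so there is an isomorphism $j$ between them. Since $\phi(D_i)=1$, the marking identifies $\cO_W(D_i)|_D$ with $\cO_Y(D_i)|_D$. By Proposition \ref{rigid}(a), we may compose $j$ with an element of $\cG$ so that $j|_D=\iota$. Then Proposition \ref{rigid}(b) shows that the action $j^{-1}f_gj$ is conjugate to the dual action.
\end{proof}

\section{Filtrations on the Algebra of Theta Functions}

We begin by recalling the construction of \cite{GHK15a}. It applies to any anticanonical pair with $n\geq3$ boundary components, negative-definite or not. Let $B$ be the cone over the dual complex of $D$. It is a union of $n$ cones, each spanned by a lattice basis $v_i,v_{i+1}$, and we denote its set of integral points by $B(\Z)$. For the cycle dual to $X$ we have $B-\{0\}=C_-/\langle\sigma\rangle$, so this agrees with our earlier notation. The {\it weight} of $q=av_i+bv_{i+1}$ is the vector $w(q)\in\Z^n$ with entries $a,b$ in positions $i,i+1$ and zero elsewhere. For $\beta\in\Pic Y$, put $w(\beta)=(\beta\cdot D_i)_i$.

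The {\it canonical scattering diagram} attaches a formal series $f_{\mathfrak d}$ with constant term $1$ to each rational ray $\mathfrak d\subset B$. These series are invariant under isomorphisms and deformations of the pair. Every other term of $f_{\mathfrak d}$ is a multiple of a monomial $z^\beta x^{-m}$ where
\begin{equation}\label{wall}
0\neq m\in\mathfrak d,\qquad \beta\textrm{ is effective},\qquad w(\beta)=w(m).
\end{equation}
Let $x_i=x^{v_i}$, let $f_i$ be the series on the ray through $v_i$, and put
$$F_i=z^{D_i}x_i^{d_i}f_i.$$

A {\it broken line} for $q\neq0$ is a path in $B-\{0\}$ made of finitely many straight pieces. Each piece lies in one cone, carries a monomial $az^\beta x^m$, and moves in the direction $-m$. The first piece is unbounded, lies in a cone containing $q$, and carries $x^q$. On crossing a ray $\mathfrak d$ interior to a cone, with primitive generator $m_{\mathfrak d}$, the monomial is multiplied by one term of $f_{\mathfrak d}^{|m\wedge m_{\mathfrak d}|}$. On crossing the ray through $v_i$ from the side of $v_{i\mp1}$, one substitutes $x_{i\mp1}=F_i/x_{i\pm1}$ and keeps one term.

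Consider the pairs of broken lines for $p$ and $q$ which end at a given general point sufficiently close to $r$. Sum the products of their final monomials, and let $\alpha(p,q,r;\beta)$ be the coefficient of $z^\beta x^r$. Define $\vartheta_0=1$ and
\begin{equation}\label{product}
\vartheta_p\,\vartheta_q=\sum_{r,\beta}\alpha(p,q,r;\beta)\,z^\beta\,\vartheta_r.
\end{equation}
The terms with $\beta=0$ define the Stanley--Reisner ring $S$ of an $n$-gon. If $\alpha(p,q,r;\beta)\neq0$, then $\beta$ is effective and, since each crossing preserves weights,
\begin{equation}\label{weight}
w(p)+w(q)=w(r)+w(\beta).
\end{equation}

A {\it toric model} of a pair is a set of disjoint exceptional curves $E_j\not\subset D$ whose contraction gives a toric pair. One exists after blowing up nodes \cite[Proposition 1.3]{GHK15a}. Let $D_{i(j)}$ be the component meeting $E_j$. We use the following results from \cite[Theorems 2.28, 2.34, 3.8, and 3.25]{GHK15a}.

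\begin{theorem}\label{ghk}
{\rm (a)} Let $H$ be ample and let $\phi:\Pic Y\to\C^*$ be any character. For every $k$, substituting $z^\beta=\phi(\beta)s^{H\cdot\beta}$ in {\rm(\ref{product})} makes $\bigoplus_q(\C[s]/s^k)\,\vartheta_q$ a commutative and associative algebra. Away from the vertex of $\Spec S$, its spectrum is covered by the charts
$$\{x_{i-1}x_{i+1}=F_i,\ x_i\neq0\}.$$

{\rm (b)} Given a toric model, identify $B$ with the fan of the toric surface. In this plane, form the consistent completion of the scattering diagram consisting of the lines $\R v_{i(j)}$ with functions $1+s_jx^{v_{i(j)}}$. Take the function on its outgoing ray $\mathfrak d$, and replace each monomial $x^{-m}\prod s_j^{k_j}$ by $z^\beta x^{-m}$, where $\beta$ is determined by $\beta\cdot E_j=k_j$ and $w(\beta)=w(m)$. Call the result $h_{\mathfrak d}$. Then
$$f_{\mathfrak d}=h_{\mathfrak d}\prod_{j\,:\,v_{i(j)}\in\mathfrak d}\big(1+z^{E_j}x_{i(j)}^{-1}\big).$$
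\end{theorem}

Since $\phi$ is arbitrary in (a), associativity holds separately for the coefficient of each $z^\beta$. We now draw two consequences from the theorem.

\begin{lemma}\label{contract}
Let $\pi:(Y,D)\to(\overline Y,\overline D)$ contract some of the curves $E_j$ of a toric model, say those with $j\in J$. If $\alpha(p,q,r;\beta)\neq0$, then $\beta\cdot E_j\geq0$ for all $j\in J$. Furthermore, the structure constants of $\overline Y$ are
$$\overline\alpha(p,q,r;\beta)=\alpha(p,q,r;\pi^*\beta).$$
\end{lemma}

\begin{proof}
By Theorem \ref{ghk}(b), every class occurring in some $h_{\mathfrak d}$ is nonnegative on each $E_j$. The same holds for $F_i$, because $D_i+\sum_{j\in I}E_j$ is nonnegative on each $E_j$ whenever $I$ is a set of indices with $i(j)=i$. This proves the first claim. It also shows that a pair of broken lines has class orthogonal to $\{E_j\}_{j\in J}$ if and only if every term used along them does.

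Keeping only such terms in $h_{\mathfrak d}$ amounts to setting $s_j=0$ for $j\in J$. By uniqueness of the consistent completion, this gives the series $\overline h_{\mathfrak d}$ of $\overline Y$. In $F_i$, we must in addition choose the term $z^{E_j}x_i^{-1}$ from each factor with $j\in J$. These terms turn $z^{D_i}x_i^{d_i}$ into $z^{\pi^*\overline D_i}x_i^{\overline d_i}$, so we obtain $\overline F_i$. Thus the broken lines in question are exactly those of $\overline Y$.
\end{proof}

Results similar to the next lemma appear in \cite[\S7]{HKY20} and \cite{LZ22}. We give a direct proof.

\begin{lemma}\label{positive}
Suppose that $(\overline Y,\overline D)$ has an ample divisor $\overline H=\sum h_i\overline D_i$ with all $h_i>0$. For any character $\phi$, substituting $z^\beta=\phi(\beta)$ in {\rm(\ref{product})} makes $\bigoplus_q\C\,\vartheta_q$ the coordinate ring of a normal surface $U_\phi$ with rational singularities.
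\end{lemma}

\begin{proof}
Give $s$ degree $1$ and $\vartheta_q$ degree $\sum h_iw_i(q)$. By (\ref{weight}), the substitution $z^\beta=\phi(\beta)s^{\overline H\cdot\beta}$ makes (\ref{product}) a finite homogeneous sum. We obtain a graded ring $\overline R=\bigoplus_q\C[s]\,\vartheta_q$ with $\overline R/s=S$ and $\Spec\overline R[s^{-1}]=U_\phi\times\C^*$. It is finitely generated and Cohen--Macaulay, because $S$ is.

By Theorem \ref{ghk}(a), near any point of $\{s=0\}$ other than the vertex, $\Spec\overline R$ is formally given by
$$x_{i-1}x_{i+1}=(\textrm{unit})\cdot s^{\overline H\cdot\overline D_i}.$$
These singularities are rational and are contained in $\{s=0\}$. A singular curve of $U_\phi$ would give a two-dimensional cone of singular points, not contained in $\{s=0\}$ and meeting it in a curve. So $U_\phi$ has isolated singularities and $\overline R$ is normal.

The surface $Z=\Proj\overline R$ compactifies $U_\phi$ by a cycle $\partial Z$ of rational curves which supports an ample divisor. Along $\partial Z$, its singularities are finite quotients of rational ones, and so are rational. By Hochster's formula, $H^2_{\mathfrak m}(S)$ vanishes in positive degrees. Therefore multiplication by $s$ is injective on $H^3_{\mathfrak m}(\overline R)$ in degrees $\geq0$. This module vanishes in large degrees, so $H^2(Z,\cO_Z)=H^3_{\mathfrak m}(\overline R)_0=0$.

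Let $\rho:\widetilde Z\to Z$ be a resolution. The inverse image of $\partial Z$ is a union of rational curves and supports a nef and big divisor. The Albanese map contracts it, and so is constant by the Hodge index theorem. Hence $H^1(\widetilde Z,\cO)=0$, and the Leray spectral sequence gives $R^1\rho_*\cO_{\widetilde Z}=0$.
\end{proof}

For the rest of this section, $D$ is the cycle dual to $X$ and we are given a period datum for $(G,\Delta)$ on $(Y,D)$. We first put it in a convenient form. Decompositions like the one in (c) below are used in \cite{EF21}.

\begin{lemma}\label{prepare}
After deforming $Y$, changing $\lambda$, and blowing up all the nodes of $D$ several times, we may assume the following:
\begin{enumerate}
\item[(a)] $\alpha(gp,gq,gr;g\beta)=\alpha(p,q,r;\beta)$ for all $g\in G$.
\item[(b)] $\lambda=H+\sum a_iD_i$, where $H$ is a rational ample class and all $a_i>0$.
\item[(c)] $\lambda=\sum b_iD_i+\sum_{j\in J}m_jE_j$, where the $b_i$ and $m_j$ are positive integers and the $E_j$ belong to a toric model.
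\item[(d)] No curve in $Y$ is disjoint from $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deform $Y$ so that its period point is injective on $D^\perp$. This gives (d). Given $g$, relabel the boundary of $Y$ by $g$ and choose a marking. By Theorem \ref{torelli}, the isometry $g$ is induced by an isomorphism from $Y$ to a deformation of $Y$; the group $\mathcal W$ is trivial by (d). This isomorphism lifts when all the nodes are blown up. So (a) holds, before and after such blow-ups.

Let $H_0$ be an invariant ample class and let $\lambda_0=H_0+\sum a_i^0D_i$ be its orthogonal projection to $D^\perp\otimes\mathbb Q$. Then $\lambda_0$ is invariant, and all $a_i^0>0$ because $D$ is negative-definite. Adding a large and divisible multiple of $\lambda_0$ to $\lambda$ preserves (\ref{datum}) and gives (b). Consequently $\lambda$ is nef and big, and is positive on every curve not in $D$. It is effective by Riemann--Roch.

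Write $\lambda=\sum b_iD_i+E$ with $b_i\geq0$, $E$ effective, and $\sum b_i$ maximal. Suppose that $|E|$ has a nonzero moving part $M$. No $M-D_i$ is effective, so
$$1+\tfrac12M\cdot D\ \leq\ h^0(M)\ \leq\ 1+\min_i M\cdot D_i\ \leq\ 1+\tfrac13M\cdot D.$$
This is impossible, as $M\cdot D>0$ by (d). Hence $h^0(E)=1$, and Riemann--Roch gives $C^2+C\cdot D\leq0$ for all $0<C\leq E$. If $C$ is a component of $E$, then $C\cdot D\geq1$ and $C^2-C\cdot D\geq-2$, so $C$ is an exceptional curve. The same inequality for a sum of two components shows that they are disjoint. Thus $E=\sum m_jE_j$. If some $b_i=0$, then $0=\lambda\cdot D_i\geq b_{i-1}+b_{i+1}$. All the $b_i$ would then vanish, contradicting $\lambda^2>0$.

Finally, the pair obtained by contracting the $E_j$ has a toric model once all its nodes have been blown up sufficiently often. Perform the same blow-ups on $Y$. They preserve (\ref{datum}), (d), and the forms of the two expressions for $\lambda$.
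\end{proof}

Let $\cA$ be the space of all formal linear combinations of the symbols $t^k\vartheta_q$, for $k\geq0$ and $q\in B(\Z)$.

\begin{proposition}\label{formal}
Substituting $z^\beta=\phi(\beta)\,t^{\lambda\cdot\beta}$ in {\rm(\ref{product})} makes $\cA$ a complete Noetherian local ring, flat over $\C[[t]]$. The group $G$ acts on $\cA$, compatibly with its action on $\Delta$, and $\cA/t\cong\widehat\cO_X$ equivariantly.
\end{proposition}

\begin{proof}
Put $a(q)=\sum a_iw_i(q)$. If $\alpha(p,q,r;\beta)\neq0$, then (\ref{weight}) gives
$$a(r)+\lambda\cdot\beta=a(p)+a(q)+H\cdot\beta.$$
So only finitely many $(p,q,\beta)$ contribute to a given $t^k\vartheta_r$, and the product is well-defined, commutative, and associative. The decreasing filtration in which $t^k\vartheta_q$ has degree $k+a(q)$ is multiplicative and complete, with associated graded ring $S[t]$. This proves the first statement.

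Let $g$ act linearly or antilinearly according to $\epsilon_+(g)$, with
$$g\cdot t^k\vartheta_q=\chi(g)^{-k}c_g(q)^{-1}\,t^k\vartheta_{gq}.$$
By (\ref{onX}), this is the formula for the action on $\widehat\cO_X[[t]]$, so it is a group action. By (\ref{weight}), $c_g(p)c_g(q)=c_g(r)c_g(\beta)$ for each term of (\ref{product}). Together with Lemma \ref{prepare}(a), this reduces the identity $g(\vartheta_p\vartheta_q)=(g\vartheta_p)(g\vartheta_q)$ term by term to (\ref{datum}).

A class $\beta$ as in (\ref{wall}) is nonzero, effective, and nonnegative on every $D_i$. It cannot be supported on the negative-definite cycle $D$, so $\lambda\cdot\beta>0$. Modulo $t$, the only broken lines which contribute are therefore the straight lines in $C_-/\langle\sigma\rangle$. Their classes are sums of the $D_i$, on which $\phi=1$. Lift the endpoint to $y\in C_-$. As $C_-$ is convex, the straight broken lines for $p$ are the images of the half-lines $y+\R_{\geq0}\,v$, one for each $v$ in the orbit $p$. So the coefficient of $\vartheta_r$ in $\vartheta_p\vartheta_q$ is the number of ways to write a fixed element of $r$ as $v+v'$ with $v\in p$ and $v'\in q$. This is the multiplication rule of the $\theta_q$.
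\end{proof}

\begin{proposition}\label{rdp}
$\Spec\cA[t^{-1}]$ has at worst rational double points.
\end{proposition}

\begin{proof}
Put $b(q)=\sum b_iw_i(q)$. If $\alpha(p,q,r;\beta)\neq0$, then
$$b(r)+\lambda\cdot\beta=b(p)+b(q)+\sum_{j\in J} m_j\,E_j\cdot\beta.$$
By Lemma \ref{contract}, the last sum is nonnegative. So giving $t^k\vartheta_q$ degree $k+b(q)$ defines a second multiplicative filtration $\mathrm{Fil}^\bullet$ on $\cA$. Let $R$ be the associated graded ring, and let $\pi:Y\to\overline Y$ contract the $E_j$ with $j\in J$. By the same lemma, the product on $R$ is that of $\overline Y$, with
$$z^\beta=\phi(\pi^*\beta)\,t^{\overline\lambda\cdot\beta},\qquad\overline\lambda=\pi_*\lambda=\sum b_i\overline D_i.$$
We claim that $\Spec R$ has rational singularities away from its vertex.

The class $\overline\lambda$ is nef and big, so it is positive on some $\overline D_i$. Adding a small multiple of this component makes it positive on the neighboring ones. Continuing around the cycle, we obtain a divisor with positive coefficients which is positive on every $\overline D_i$. It is ample by Lemma \ref{prepare}(d). Hence Lemma \ref{positive} applies, and $\Spec R[t^{-1}]\cong U_{\phi\circ\pi^*}\times\C^*$ is normal with rational singularities.

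Next consider $R/t$, which is the associated graded ring of $\widehat\cO_X$. View $b$ as a piecewise linear function on $C_-$. Since $\lambda\cdot D_i=0$,
$$b_{i-1}+b_{i+1}-d_ib_i=-\sum_{j\in J,\ i(j)=i}m_j.$$
So $b$ is concave. It bends somewhere, because $\lambda^2>0$ forces $J\neq\emptyset$. Its domains of linearity are thus rational cones, finite in number modulo $\sigma$. We have $b(v+v')=b(v)+b(v')$ exactly when $v$ and $v'$ lie in a common domain. It follows that $\Spec R/t$ is the union of the affine toric surfaces of these cones, glued cyclically along their boundary lines. In particular, $R$ is finitely generated, and $\Spec R/t$ has only ordinary double curves away from the vertex. At a point of such a curve, $\Spec R$ has a local equation $xy=h(u,t)$. Here $h\neq0$, because $R[t^{-1}]$ is normal. This is a compound Du Val singularity, and the claim follows.

Since $\cA/t$ is a normal Gorenstein domain, so is $\cA$. The Rees algebra $\mathcal R=\bigoplus_{k\in\Z}\mathrm{Fil}^k\,s^{-k}$ is a finitely generated $\cA$-algebra, and hence an excellent domain. It satisfies $\mathcal R/s=R$ and $\mathcal R[s^{-1}]=\cA[s^{\pm1}]$. Let $\mathfrak p\subset\cA$ be a prime of height two, and put $\mathfrak p^*=\mathfrak p[s^{\pm1}]\cap\mathcal R$. The ideal $\mathfrak p^*+(s)$ is proper, and a prime $\mathfrak q$ minimal over it has height three. So $\mathcal R_{\mathfrak q}/s$ is a two-dimensional localization of $R$, which has rational singularities by the claim. Rational singularities deform, by Elkik \cite{Elk78}; see \cite{Mur25} for excellent local $\mathbb Q$-algebras. Thus $\mathcal R_{\mathfrak q}$ has rational singularities. So does its localization $\mathcal R_{\mathfrak p^*}=\cA[s]_{\mathfrak p[s]}$, and therefore so does $\cA_{\mathfrak p}$. Being Gorenstein, $\cA_{\mathfrak p}$ is regular or a rational double point.
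\end{proof}

\section{A Proof of the Equivariant Looijenga Conjecture}

It remains to remove the rational double points and to pass from formal to convergent families.

\begin{proposition}\label{smooth}
Suppose that $X$ has a $G$-equivariant formal deformation over $\Delta$ whose generic fiber has at worst rational double points. Then $X$ has an equivariant smoothing over $\Delta$.
\end{proposition}

\begin{proof}
Embed $X$ equivariantly in $\C^N$, with coordinates $x$. Choose a row $f$ of equations and a matrix $\psi$ of generating relations, both equivariant as maps of free modules with $G$-action. Let $P=\C[[x,t]]$. By averaging, every equivariant formal deformation is $\cA=P/(F)$ for equivariant lifts $F,\Psi$ of $f,\psi$ with $F\Psi=0$. Conversely, such lifts define an equivariant flat deformation.

Let $\mathcal T(F)$ be the quotient of $P/(F)$ by the $(N-2)$-minors of $\partial F/\partial x$. It is a finite $\C[[t]]$-module, because $X$ has an isolated singularity. When the generic fiber has only rational double points, its rank $\tau$ is the sum of their Tjurina numbers. Among the equivariant deformations with this property, choose one with $\tau$ minimal. We suppose that $\tau>0$ and derive a contradiction. Fix $m$ with $\chi^m=1$, so that $t^m$ is invariant.
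\vspace{3pt}

{\bf An invariant first-order deformation.} Let $T^1$ be the module of first-order deformations of $\cA$ over $\C[[t]]$. We claim that the socle of $T^1[t^{-1}]$ has a nonzero invariant element. This may be checked after extending scalars from $K=\R((t^m))$ to $\overline K$. The module then splits into summands indexed by the geometric singular points, which $G$ permutes. So it suffices to show that the stabilizer $G_p$ of such a point $p$ fixes the socle of its summand.

The elements of $G_p$ are holomorphic and fix $t$. They act on the generator $dz_1\wedge dz_2$ of $\omega_X$ by $\pm1$. By averaging, this lifts to a generator of the relative dualizing module of $\cA$ with the same character. Write the singularity at $p$ as $h(y_1,y_2,y_3)=0$, where $G_p$ acts linearly on the $y_i$ with determinant $\delta$ and acts on $h$ by a character $\nu$. The form $dy_1dy_2dy_3/dh$ has character $\delta/\nu$, so $\delta^2=\nu^2$. The socle is spanned by the homomorphism $h\mapsto\Hess h$. As the Hessian has character $\nu^3\delta^{-2}$, the socle has character $\nu^2\delta^{-2}=1$. This proves the claim.

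Clearing denominators by a power of $t^m$, we obtain an equivariant first-order deformation $(F+\varepsilon F_1,\Psi+\varepsilon\Psi_1)$ whose class in $T^1[t^{-1}]$ is a nonzero element of the socle.
\vspace{3pt}

{\bf Extension to all orders.} Consider the $P$-linear map
$$\Phi(F',\Psi')=F'\Psi+F\Psi'.$$
Choose a multiple $c$ of $m$ such that $t^c$ kills all the $t$-power torsion in its cokernel. Multiply $F_1$ and $\Psi_1$ by $t^c$. Suppose that we have equivariant $F_j,\Psi_j$ for $0<j<k$, all divisible by $t^c$, such that
$$\Big(F+\sum F_j\varepsilon^j\Big)\Big(\Psi+\sum\Psi_j\varepsilon^j\Big)\equiv0\mod\varepsilon^k.$$
The coefficient of $\varepsilon^k$ on the left has the form $t^{2c}o$. Now $\Spec\cA[t^{-1}]$ is an affine local complete intersection, so its embedded deformations are unobstructed. Hence $o$ lies in the image of $\Phi$ after inverting $t$, and so $t^co$ lies in the image of $\Phi$. We can therefore solve $\Phi(F_k,\Psi_k)=-t^{2c}o$ with $F_k,\Psi_k$ divisible by $t^c$, and make the solution equivariant by averaging. By induction, we obtain an equivariant deformation $F(\varepsilon)$ over $\C[[t,\varepsilon]]$.
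\vspace{3pt}

{\bf The Tjurina number drops.} The finite $\C[[t,\varepsilon]]$-module $\mathcal T(F(\varepsilon))$ has rank at most $\tau$. Suppose that equality holds. Then the module is free at the prime $(\varepsilon)$, so the Tjurina algebra of the first-order deformation at each $p$ is flat over $\overline K[\varepsilon]/\varepsilon^2$. At some $p$, this deformation is $h+\gamma\varepsilon\Hess h$ with $\gamma\neq0$. Here we may take $h$ to be weighted homogeneous of degree $1$, with weights of sum greater than $1$. Then $\Hess h$ has degree $\kappa<1$, and by Euler's relation the Tjurina ideal contains $(1-\kappa)\gamma\varepsilon\Hess h$. Flatness forces $\Hess h$ to vanish in the Tjurina algebra of $h$, which is false.

So the rank is less than $\tau$. Substitute $\varepsilon=t^M$, with $M$ a large multiple of $m$. A nonzero series in $t,\varepsilon$ survives all but finitely many of these substitutions. Hence we obtain an equivariant deformation $F^\dagger\equiv F\bmod t^M$ for which $\mathcal T(F^\dagger)$ has rank less than $\tau$.

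We must check that its generic fiber still has only rational double points. Consider the following condition on a zero of a tuple of functions: some $N-2$ of them define a smooth surface, or a rational double point of Tjurina number at most $\tau$. Rational double points are finitely determined and deform only to rational double points, so this is a Zariski open condition on a jet of fixed order. Let $\mathfrak a(F)\subset P$ be generated by $F$ and by the equations of the complementary closed set, evaluated on the $x$-derivatives of $F$. The condition holds on the whole generic fiber of $F$, so $t^l\in\mathfrak a(F)$ for some $l$. If $M>l$, then $t^l\in\mathfrak a(F^\dagger)+(t^{l+1})$, and thus $t^l\in\mathfrak a(F^\dagger)$. The generic fiber of $F^\dagger$ is therefore locally contained in a smooth surface or a rational double point. As it has pure dimension two, the containment is an equality. This contradicts the minimality of $\tau$.
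\vspace{3pt}

{\bf Convergence.} We conclude that $\tau=0$, so $\mathcal T(F)$ has finite length. Apply Lemma \ref{artin} over $\C\{x,t\}$ to the equation $(f+tF')(\psi+t\Psi')=0$ and to the equations expressing equivariance. We obtain a convergent equivariant deformation of $X$ which agrees with $F$ to any given order. If the order is large, then $\mathcal T$ still has finite length by Nakayama's lemma, and the deformation is a smoothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\chi=1$, then $G$ fixes the real points of $S^1$. So i implies iii by Proposition \ref{glue}. Next, iii implies iv by Proposition \ref{necessary}(a), and iv implies i by Propositions \ref{formal}, \ref{rdp}, and \ref{smooth}. Finally, iv implies ii by Proposition \ref{realize}, and ii clearly implies iii.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
Necessity is Proposition \ref{necessary}(b). Conversely, a period datum for $(G_k,\Delta_k)$ gives a $G_k$-equivariant smoothing $\mathcal X\to\Delta_k$, by Propositions \ref{formal}, \ref{rdp}, and \ref{smooth}. The subgroup $\mu_k$ acts trivially on $\cO_{\mathcal X}/t$, so its eigenspaces in $\cO_{\mathcal X}$ are $t^j\cO_{\mathcal X}^{\mu_k}$ for $0\leq j<k$. Thus $\mathcal X$ is the pullback of $\mathcal X/\mu_k\to\Delta$, which is therefore a $G$-equivariant smoothing of $X$.
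\end{proof}

The cycle of a smoothable cusp can have a rotational symmetry of order greater than $6$. For instance, the self-dual cycle $(3,3,3,3,3,3,3)$ is anticanonical, as one sees by blowing up smooth boundary points of the toric pair with cycle $(2,1,2,1,1,1,1)$. Such a symmetry never extends to a smoothing:

\begin{corollary}
Suppose that $X$ has a $G$-equivariant smoothing over some $G$-disc. If $g\in G$ induces a rotation of order $k$ on the cycle $D'$, then $k\leq6$. Every $k\leq6$ occurs for some fiberwise smoothing.
\end{corollary}

\begin{proof}
Assume $k>1$. The integer $k$ is the order of $\epsilon_-A$ modulo $\sigma$, so $g$ also rotates $D$ with order $k$. By Theorem \ref{base}, this rotation is induced by an isometry $\mu$ of finite order of some $\Pic Y$, preserving the generic ample cone. Let the cyclic group $\langle\mu\rangle$ act on $X$ through the element $(\epsilon_-A,0)\in\cG$. Then $\phi=1$ gives a period datum. By Theorem \ref{main}, some pair $(Y,D)$ has a holomorphic automorphism $f$ of order $k$ which induces the rotation.

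This automorphism has no fixed point on $D$, and preserves the $2$-form with poles along $D$. So at each of its $\nu$ fixed points the eigenvalues are $\zeta,\zeta^{-1}$, for a primitive $k$th root of unity $\zeta$. The holomorphic Lefschetz formula reads $\sum|1-\zeta|^{-2}=1$. The sum of $|1-\zeta|^{-2}$ over all nontrivial $k$th roots of unity is $(k^2-1)/12$. Averaging the Lefschetz formula over the Galois group and using M\"obius inversion gives
$$\nu\,k\prod_{p\mid k}\Big(1+\frac1p\Big)=12.$$
If $k\geq7$, then $\nu=1$. But then $|1-\zeta|=1$, which forces $k=6$.

Rotations of order $2,3,4,6$ occur on toric pairs, and one of order $5$ occurs on a pentagon of lines in the quintic del Pezzo surface. Blow up orbits of smooth boundary points until all $d_i\geq3$. By Proposition \ref{rigid}, the resulting pair satisfies condition ii of Theorem \ref{main} for an action on the dual cusp.
\end{proof}

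We finish with an example in which the criteria can be evaluated by hand.

\begin{example}
Let $X$ be the cusp with cycle $(3,12)$. Its dual cycle is
$$(d_1,\dots,d_{11})=(3,3,2,2,2,2,2,2,2,2,2).$$
It arises from the toric cycle $(3,3,1,2,2,2,1,2,2,2,1)$ by blowing up three smooth boundary points, so $X$ is smoothable. For any pair $(Y,D)$ with this cycle, $\Pic Y$ has rank $12$ and $D^\perp$ is positive of rank one. Hence, in a period datum, an element of $G$ which fixes every $D_i$ acts trivially on $\Pic Y$.

The lattice spanned by the $D_i$ has discriminant group $\Z/32$. It is generated by the class $e$ dual to $D_1$, and $e^2=-21/32$. The torsion subgroup $T\subset\Pi$ is an isotropic subgroup of it, so has order $1$, $2$, or $4$. Since $\Pic Y$ is unimodular, the image of $\Pi$ in $\Z/32$ is $T^\perp$, and $T^\perp/T$ is anti-isometric to the discriminant group of $D^\perp$. If $|T|\leq2$, this would make $21$ a square modulo $8$. Therefore $T=\langle8e\rangle$ and $T^\perp=\langle4e\rangle$.

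The translations $(1,\xi)\in\cG$ form a cyclic group of order $32$, identified by $g\mapsto c_g$ with the character group of $\langle e\rangle$. Let $G$ be its subgroup of order $m$. For $\chi=1$, equation (\ref{datum}) says that $c_g(4e)=1$. So $G$ acts on a fiberwise smoothing if and only if $m$ divides $4$. For general $\chi$, restricting (\ref{datum}) to $T$ gives $c_g(8e)=1$, so $m$ must divide $8$. When $m=8$, a generator $g$ satisfies $c_g(\beta)=(-1)^{\lambda\cdot\beta}$, where $\lambda$ generates $D^\perp$. Thus $\Z/8$ acts on a smoothing, with $g(t)=-t$, but on no fiberwise smoothing.

Finally, each element $g=(-1,\xi)$ is an antiholomorphic involution, and so defines a real form of $X$. Here (\ref{datum}) with $\chi=1$ reads $\phi^2=c_g$. For $\xi=0$ we may take $\phi=1$, so this form has a real smoothing. If $\xi$ has order $32$, then $c_g$ takes the value $-1$ on the element $16e\in T$ of order two, and cannot be a square. This real form of $X$ has no real smoothing.
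\end{example}

\end{document}
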